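\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\tG}{\widetilde G}
\newcommand{\gm}{\gamma}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\mf}{\mathfrak}

\title{The Goldberg--Shahidi pairing for classical groups in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

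\begin{document}

\begin{abstract}
Let $P=MN$ be a parabolic subgroup of an orthogonal, symplectic or unitary group over a local field, with $M=\GL(W)\times\Isom(X)$. We prove a Weyl integration formula for the action of $M$ on $N$ for all nonzero $W$ and $X$. This removes the restrictions on size and parity in the formula of Mitra and Spallone. Over a $p$-adic field we then compute the residue at $0$ of the standard intertwining operator attached to a supercuspidal representation of $M$. It is an explicit multiple of the Goldberg--Shahidi pairing of orbital integrals over compact tori, with no further terms. This proves the criterion for a pole that Mitra and Spallone conjectured, and extends it to all ranks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a local field of characteristic different from two, and let $G^1$ be the isometry group of a nondegenerate symmetric, alternating or Hermitian space $V$. Write $V=W\oplus X\oplus W'$, where $W,W'$ are dual isotropic subspaces with orthogonal complement $X$. The stabilizer of $W$ is a parabolic subgroup $P=MN$ with $M=G\times H$, where $G=\GL(W)$ and $H=\Isom(X)$. Put $k=\dim W$ and $d=\dim X$, and assume both are positive.

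Intertwining operators are integrals over $N$, and Shahidi proposed computing their residues by decomposing $N$ into $M$-orbits. A generic $n\in N$ determines a nondegenerate sesquilinear form $\eta$ on $W'$, which is a point of a twisted space $\tG$ under $G$. It also determines an element $\Norm(n)\in H$. Mitra and Spallone \cite{MS} carried out the decomposition when $k\le d$, with $k$ even in the symplectic case. They also stated, as an expected theorem \cite[\S12.2]{MS}, that a certain pairing of orbital integrals on $\tG$ and $H$ detects the pole at $0$. We remove their hypotheses and prove the expected theorem.

Put $\kappa=1,-1,0$ in the symplectic, orthogonal and unitary cases respectively. Call the situation \emph{exceptional} if $V$ is symplectic with $k<d$ and $k$ odd, or if $V$ is orthogonal with $k>d$ and $k-d$ odd. Put
\[
l=\min(k,d)-1\ \text{ in the exceptional cases},\qquad l=\min(k,d)\ \text{ otherwise}.
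\]
In Section \ref{orbits} we attach elements $n(\gm)\in N$ to the following data:
\begin{itemize}
\item an $H$-orbit of nondegenerate subspaces $Y\subseteq X$ of dimension $l$;
\item one of the finitely many open orbits, represented by $n_0$, in the unipotent radical for a complementary space;
\item a conjugacy class of maximal tori $T$ in $H_Y=\Isom(Y)$;
\item a regular element $\gm\in T'$, where $T'=-T$ if $Y$ is odd orthogonal and $T'=T$ otherwise.
\end{itemize}
The stabilizer $M_T$ of $n(\gm)$ does not depend on $\gm$. Let $d_Mn$ be the standard $\Int(M)$-invariant measure on $N$.

\begin{thm}\label{A}
For all $k,d\ge1$ and $f\in L^1(N,d_Mn)$, with measures normalized as in Section \ref{final},
\[
\int_Nf(n)\,d_Mn=\sum_{Y,n_0,T}|W_{H_Y}(T)|^{-1}\int_{T'}J(\gm)\int_{M/M_T}f(\Int(m)n(\gm))\,\frac{dm}{dz}\,d\gm,
\]
where
\[
J(\gm)=|D_{H_Y}(\gm)|_F\,|\det(\gm-1;Y)|^{(k+d-2l-\kappa)/2}.
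\]
\end{thm}

Up to a power of $|2|$, the factor $J(\gm)$ is the square root of the product of the Weyl discriminants of $\eta$ and $\Norm(n(\gm))$ (Lemma \ref{disc}). In the exceptional cases one of these two elements is not semisimple: its unipotent part is a transvection.

Now let $F$ be a finite extension of $\mathbb Q_p$. Let $\pi_G$ and $\pi_H$ be irreducible unitary supercuspidal representations of $G$ and $H$, with $\pi_G$ self-dual (conjugate self-dual in the unitary case). Let $A(s)$ be the standard intertwining operator on $\Ind_P^{G^1}(\pi_G|\det|^s\boxtimes\pi_H)$. Vectors $v$ in $\pi=\pi_G\boxtimes\pi_H$ and $\tilde v$ in its contragredient, both pure tensors, give matrix coefficients $f_G$ on $\tG$ and $f_H$ on $H$. Their Goldberg--Shahidi pairing is
\begin{equation}\label{GS}
\GS(f_G,f_H)=\sum_{Y,n_0}\ \sum_{T\text{ compact}}|W_{H_Y}(T)|^{-1}\int_{T'}J(\gm)\,O^G_\gm(f_G)\,O^H_\gm(f_H)\,d\gm .
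\end{equation}
Here $O^G_\gm$ and $O^H_\gm$ are the orbital integrals at the form and the norm of $n(\gm)$. Let $q$ be the order of the residue field of the field of scalars of $V$.

\begin{thm}\label{B}
Let $k,d\ge 1$, and suppose that $X$ is not an orthogonal hyperbolic plane. Then \eqref{GS} converges absolutely, $A(s)$ has at most a simple pole at $0$, and
\[
\Big(\Res_{s=0}A(s)f\Big)(g)=\mathcal R\,f(g),\qquad\text{where}\qquad\langle\mathcal Rv,\tilde v\rangle=\frac{\GS(f_G,f_H)}{2k\log q}.
\]
In particular, $A(s)$ has a pole at $0$ if and only if $\GS(f_G,f_H)\ne0$ for some matrix coefficients $f_G,f_H$.
\end{thm}

In the excluded case $P\cap\SO(V)$ is not a maximal parabolic subgroup of $\SO(V)$. We make no claim about representations that are not supercuspidal.

The method goes back to Shahidi, who treated $X=0$ in \cite{S92} and introduced the norm in \cite{S95}. Goldberg and Shahidi \cite{GS98,GS01,GS3} wrote the residue as an elliptic term plus a singular term, the latter being a limit of residues. For $k=d$, Spallone \cite{Sp} rewrote it as the residue of a series of weighted integrals over all maximal tori. Shahidi and Spallone \cite{SS} evaluated it for the quasisplit group $\SO_6^*$. Li \cite{Li} related the elliptic term to twisted endoscopy for even orthogonal groups with $k=d$, leaving the other terms aside. We refer to \cite{MS} for the work of Cai--Xu on $U(3,3)$, for that of Yu and of Varma, and for Yu's independent proof of the formula of \cite{MS} for quasisplit orthogonal and symplectic groups. Integration formulas for real dual pairs, which are a linear analogue of Theorem \ref{A}, appear in \cite{MPP}.

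Theorem \ref{B} shows that neither the noncompact tori nor the singular set contribute to the residue. The proof uses the two supercuspidal representations in different ways. Cuspidality on the smaller of $W$ and $X$ removes the weight factor. What is left is an ordinary orbital integral on the larger one, and this vanishes for noncompact tori. To pass to the limit we follow Harish-Chandra's proof of the local integrability of supercuspidal characters \cite{HC}. Related estimates for $k=d$ are in \cite{Sp}, and the description of $\tG$ as a space of forms is taken from \cite{Li}.

Section \ref{prelim} fixes notation and Section \ref{orbits} classifies the regular orbits. Theorem \ref{A} is proved in Section \ref{jac}. Section \ref{bounds} bounds the orbital integrals, and Section \ref{trunc} contains the main limit formula. In Section \ref{pairing} we prove Theorem \ref{B}, determine for quasisplit groups when the pairing vanishes, and give two examples.

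\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $E$ be the field of scalars of $V$. Thus $E=F$, or $E/F$ is quadratic with conjugation $z\mapsto\bar z$. Dimensions, determinants and the normalized absolute value $|\cdot|$ refer to $E$ unless they carry a subscript $F$. The form $\Phi$ on $V$ satisfies $\Phi(v,u)=\epsilon\overline{\Phi(u,v)}$, where $\epsilon=-1$ in the symplectic case and $\epsilon=1$ otherwise. A star denotes the adjoint for $\Phi$. Algebraic groups are written in boldface and their Lie algebras in Fraktur.

Let $\tG$ be the set of isometries of $W\oplus W'$ that exchange $W$ and $W'$. By restriction we identify it with the set of isomorphisms $\eta:W'\to W$. Then $G\sqcup\tG$ is a disconnected reductive group, and $G$ acts on $\tG$ by conjugation: $g\cdot\eta=g\eta g^*$. We also write $h\cdot x=hxh^{-1}$ in $H$. Fix $w\in\tG$, extended by the identity on $X$, and put $\det\eta=\det(w^{-1}\eta;W')$.

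If $x$ lies in a group with reductive identity component $\mathbf L$ and has semisimple part $x_s$, put
\[
D_L(x)={\det}_F(1-\Ad x_s;\mf l/\mf l_{x_s}).
\]

\subsection{The unipotent radical and the norm}
Relative to $W\oplus X\oplus W'$, the elements of $N$ are
\[
n(\xi,\eta)=\begin{pmatrix}1&\xi&\eta\\0&1&-\xi^*\\0&0&1\end{pmatrix},\qquad \eta+\eta^*+\xi\xi^*=0 .
\]
We have $\Int(g,h)n(\xi,\eta)=n(g\xi h^{-1},g\eta g^*)$. The map $C=\eta+\frac12\xi\xi^*$ is subject only to $C^*=-C$, and $dn=d\xi\,dC$ is a Haar measure on $N$. The substitution $C\mapsto gCg^*$ has modulus $|\det g|^{k+\kappa}$. Hence
\[
d_Mn=|\det\eta|^{-(k+d+\kappa)/2}\,dn
\]
is an $\Int(M)$-invariant measure on the set $N'$ where $\eta$ is invertible. We extend it by zero to $N$.

For $n\in N'$ put
\[
a(n)=\eta^{-1}\xi,\qquad \Norm(n)=1+\xi^*a(n)\in H,\qquad x(n)=(\eta,\Norm(n))\in\tG\times H=Mw .
\]
These maps are $M$-equivariant. Multiplying out the blocks, as in \cite[Lemma 1]{MS}, gives
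\begin{equation}\label{bruhat}
w^{-1}n\in N\cdot w^{-1}x(n)\cdot\bar n(a(n),\eta^{-1}),\qquad
\bar n(a,b)=\begin{pmatrix}1&0&0\\-a^*&1&0\\b&a&1\end{pmatrix}.
\end{equation}
The last factor lies in the unipotent radical $\bar N$ of the opposite parabolic subgroup. The element $w^{-1}x(n)\in M$ acts on $W$ with determinant of absolute value $|\det\eta|^{-1}$.

\section{Regular orbits}\label{orbits}

\subsection{A canonical splitting}
Let $n\in N'$ and $a=a(n)$, and put $\beta=1+a\xi^*=-\eta^{-1}\eta^*\in\GL(W')$. Then
\[
\beta^*\eta\beta=\eta,\qquad \Norm(n)\xi^*=\xi^*\beta,\qquad \beta a=a\Norm(n).
\]
Let $W_0'$ and $X_0$ be the generalized $1$-eigenspaces of $\beta$ and $\Norm(n)$, and let $W_Y'$ and $Y$ be their canonical complements. The decomposition of $W'$ is orthogonal on both sides for the form $\Phi(\cdot,\eta\,\cdot)$, and that of $X$ is orthogonal for $\Phi$. Let $W=W_Y\oplus W_0$ be the dual decomposition. Then $\xi$ and $\eta$ are block diagonal. The block $\xi_Y:Y\to W_Y$ is bijective, because $a\xi^*$ and $\xi^*a$ are invertible on $W'_Y$ and $Y$.

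Thus $n=n_Y\oplus n_0$. The summands lie in the groups $N_Y$ and $N_0$ attached to $W_Y\oplus Y\oplus W'_Y$ and $W_0\oplus X_0\oplus W_0'$. We write $M_Y$ and $M_0$ for the corresponding Levi subgroups.

\begin{lemma}\label{dimY}
We have $\dim Y\le l$.
\end{lemma}
\begin{proof}
Clearly $\dim Y\le\min(k,d)$. In the symplectic case $\dim Y$ is even. In the orthogonal case $\eta-\eta^*=\eta(1+\beta)$ gives a nondegenerate alternating form on $W_0'$, so $\dim Y\equiv k\pmod 2$.
\end{proof}

Call $n\in N'$ \emph{regular} if $\xi$ has rank $\min(k,d)$, $\dim Y=l$, and $\Norm(n)|_Y$ has distinct eigenvalues. By Lemma \ref{dimY}, the characteristic polynomial of $\Norm(n)$ is always divisible by $(t-1)^{d-l}$. Hence regularity is a Zariski open condition.

\subsection{Representatives}
For each $H$-orbit of nondegenerate subspaces of dimension $l$, fix a representative $Y$, a decomposition $W=W_Y\oplus W_0$, and an isomorphism $Y\to W_Y$. Use this isomorphism and its adjoint to identify $W_Y$ and $W'_Y$ with $Y$. Put $X_0=Y^\perp$, $k_0=k-l$ and $d_0=d-l$.

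Let $N_Y^\circ\subset N_Y$ be the set where $\xi$ and $\eta$ are invertible. Each of its elements is uniquely of the form
\[
\Int(g)\,n_Y(\gm),\qquad n_Y(\gm)=n(1,(\gm-1)^{-1}),
\]
with $g\in\GL(W_Y)$, $\gm\in H_Y$ and $\det(\gm-1)\neq0$. This is the section used in \cite{MS}. Both the norm and the operator $\beta$ of $n_Y(\gm)$ are equal to $\gm$.

Let $N_0^\circ\subset N_0$ be the set where $\eta_0$ is invertible and $\xi_0$ has rank $\min(k_0,d_0)$. By the proof of Lemma \ref{dimY}, the operators $\beta_0$ and $\gm_0=\Norm(n_0)$ are unipotent on $N_0^\circ$. There are four possibilities.
\begin{enumerate}
\item[(a)] $k_0=0$. Then $N_0$ is a point.
\item[(b)] $d_0=0$. Then $\eta_0=C_0$ is a nondegenerate form with $C_0^*=-C_0$.
\item[(c)] $V$ is exceptional symplectic and $k_0=1$. Then $\eta_0\in F^\times$, and $\xi_0^*$ is a nonzero vector of $X_0$. Here $\beta_0=1$ and $\gm_0$ is a transvection.
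\item[(d)] $V$ is exceptional orthogonal, $d_0=1$ and $k_0$ is even. Then $C_0$ is a nondegenerate alternating form, and $\xi_0$ is a nonzero vector of $W_0$. Here $\gm_0=1$ and $\beta_0$ is a transvection.
\end{enumerate}
A symplectic group is transitive on nonzero vectors. So in every case the $M_0$-orbits in $N_0^\circ$ are classified by the equivalence class of $C_0$. They are therefore open and finite in number. Fix a representative $n_0$ of each, with stabilizer $\Gamma_0\subseteq M_0$. The group $\Gamma_0$ is unimodular, since $d_{M_0}n_0$ is an invariant measure on the orbit.

For a maximal torus $T\subseteq H_Y$, let $Z_T$ be its centralizer in $H_Y$ and $W_{H_Y}(T)=N_{H_Y}(T)/Z_T$ its Weyl group. Thus $Z_T=T\times\{\pm1\}$ if $Y$ is odd orthogonal, and $Z_T=T$ otherwise. Let $T_{\reg}$ consist of the $\gm\in T'$ with $l$ distinct eigenvalues, none equal to $1$. For $\gm\in T_\reg$ put
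\[
n(\gm)=n_Y(\gm)\oplus n_0,\qquad x(n(\gm))=(x_G,x_H).
\]
These elements are regular, so the regular set is nonempty and its complement in $N$ is null. Every regular element is conjugate to some $n(\gm)$. Here one uses that in the orthogonal case an isometry of $Y$ without eigenvalue $1$ has determinant $(-1)^l$.

We embed $Z_T$ in both $G$ and $H$, acting trivially on $W_0$ and $X_0$, and write $\Delta$ for the diagonal embedding in $M$.

\subsection{Stabilizers}
Put $(L,L')=(G,H)$ if $k\le d$, and $(L,L')=(H,G)$ if $k>d$. We call $L$ the \emph{small} factor of $M$.

\begin{lemma}\label{stab}
The stabilizer of $n(\gm)$ is $M_T=\Delta(Z_T)\times\Gamma_0$. It projects isomorphically onto the centralizer of $x_{L'}$ in $L'$. The centralizer of $x_L$ in $L$ is $Z_T$, or $Z_T\times\{\pm1\}$ in the exceptional cases.
\end{lemma}
\begin{proof}
An element of $G$ centralizing $x_G$ commutes with $\beta$, so it respects the splitting. Its $Y$-component preserves $\eta_Y+\eta_Y^*=-1$. It is therefore an isometry commuting with $\gm$, and lies in $Z_T$. The same holds for an element of $H$ centralizing $x_H$. The condition on $\xi_Y$ then gives the first assertion.

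It remains to consider the second summand, where cases (a) and (b) are clear. In case (c) the centralizer of $\eta_0$ is $\{\pm1\}$. An isometry commuting with $\gm_0$ sends $\xi_0^*$ to $\pm\xi_0^*$, so it lifts uniquely to $\Gamma_0$. In case (d) we have $\Isom(X_0)=\{\pm1\}$. An element preserving $\eta_0$ preserves $\xi_0\xi_0^*$, so it sends $\xi_0$ to $\pm\xi_0$ and again lifts uniquely.
\end{proof}

\section{The Jacobian and the integration formula}\label{jac}

\subsection{Reduction to equal size}

\begin{prop}\label{descent}
The map $(m,n_Y,n_0)\mapsto\Int(m)(n_Y\oplus n_0)$ is an open embedding
\[
M\times_{M_Y\times M_0}(N_Y^\circ\times N_0^\circ)\longrightarrow N.
\]
For a suitable invariant measure $d\dot m$ on $M/(M_Y\times M_0)$, the pullback of $d_Mn$ is
\[
|\det(\Norm(n_Y)-1)|^{(k_0+d_0)/2}\;d\dot m\;d_{M_Y}n_Y\;d_{M_0}n_0 .
\]
\end{prop}
\begin{proof}
The map is injective because the splitting is canonical. By invariance it suffices to compute the differential at $(1,n_Y(\gm),n_0)$. The tangent space of $M/(M_Y\times M_0)$ is represented by the pairs
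\[
\begin{pmatrix}0&u\\v&0\end{pmatrix}\in\mf g,\qquad\begin{pmatrix}0&c\\-c^*&0\end{pmatrix}\in\mf h,
\]
where $u:W_0\to W_Y$, $v:W_Y\to W_0$ and $c:X_0\to Y$. We let $d\dot m$ have density $du\,dv\,dc$ at the origin.

To first order such a pair changes only the off-diagonal blocks of $\xi$ and $\eta$. As coordinates transverse to $N_Y\times N_0$ we may take $\xi_{Y0}$, $\xi_{0Y}^*$ and $\eta_{Y0}$. Their variations are
\[
u\xi_0-c,\qquad v^*+c\xi_0^*,\qquad u\eta_0+\eta_Yv^* .
\]
Use the first two expressions to eliminate $c$ and $v^*$, and put $u'=u\eta_0$. The third expression becomes
\[
u\eta_0-\eta_Yu\xi_0\xi_0^*=u'-\eta_Yu'(\beta_0-1).
\]
This is a unipotent transformation of $u'$, because $\beta_0-1$ is nilpotent. So the differential is bijective, and its modulus for the Haar measures is that of $u\mapsto u\eta_0$, namely $|\det\eta_0|^l$.

Since $k+d=2l+k_0+d_0$, we have
\[
|\det\eta|^{-\frac{k+d+\kappa}2}|\det\eta_0|^l=|\det\eta_Y|^{-\frac{k_0+d_0}2}\cdot|\det\eta_Y|^{-\frac{2l+\kappa}2}\cdot|\det\eta_0|^{-\frac{k_0+d_0+\kappa}2}.
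\]
The last two factors are the densities of $d_{M_Y}n_Y$ and $d_{M_0}n_0$, and $\eta_Y=(\gm-1)^{-1}$.
\end{proof}

\begin{prop}\label{cayley}
In the coordinates $\Int(g)n_Y(\gm)$ on $N_Y^\circ$, we have
\[
d_{M_Y}n_Y=|\det(\gm-1)|^{-\kappa/2}\,dg\,d\gm
\]
for suitable Haar measures on $\GL(W_Y)$ and $H_Y$.
\end{prop}
\begin{proof}
Put $b=(\gm-1)^{-1}$, so that $b^*=-b\gm$. Then $\xi=g$, $\eta=gbg^*$ and $C=g(b+\frac12)g^*$. The variation $\gm A$ of $\gm$, with $A\in\mf h_Y$, changes $b$ by $-b\gm Ab=b^*Ab$. Therefore
\[
d\xi\,dC=|\det g|^{l+\kappa}|\det b|^{l+\kappa}\,d\xi\,d\gm .
\]
Multiplying by $|\det\eta|^{-l-\kappa/2}$ gives $|\det b|^{\kappa/2}\,|\det g|^{-l}d\xi\,d\gm$. Finally, $|\det g|^{-l}d\xi$ is a Haar measure on $\GL(W_Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{final}
Fix Haar measures on $G$ and $H$, and let $dm$ be their product. For each $T$ choose a Haar measure on $Z_T$, and give $T'$ the measure induced by it.

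As $Y$ varies, the images of the maps in Proposition \ref{descent} are disjoint and cover the regular set. Decompose $N_0^\circ$ into its orbits $M_0/\Gamma_0$, and apply Proposition \ref{cayley}. Then apply the Weyl integration formula to the component of $H_Y$ containing the sets $T'$. We have $n_Y(h\gm h^{-1})=\Int(h,h)n_Y(\gm)$, and $(g,h)\mapsto(gh,h)$ identifies $\GL(W_Y)\times H_Y/Z_T$ with $M_Y/\Delta(Z_T)$.

This gives the formula of the theorem with the stated $J(\gm)$. The measure that appears on $M/M_T$ is composed of $d\dot m$, the quotient measure on $M_Y/\Delta(Z_T)$, and $d_{M_0}n_0$. It equals $dm/dz$, where $dz$ is the product of the chosen measure on $Z_T$ and a Haar measure on $\Gamma_0$ that does not depend on $T$. This is the normalization meant in the theorem. \qed

\begin{lemma}\label{disc}
We have $J(\gm)=c_0\,|D_G(x_G)|_F^{1/2}\,|D_H(x_H)|_F^{1/2}$, where $c_0$ is a power of $|2|$ depending only on $k$, $d$ and the type of $V$.
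\end{lemma}
\begin{proof}
The decomposition $\mf h=\mf h_Y\oplus\Hom(X_0,Y)\oplus\mf h_{X_0}$ gives
\[
|D_H(x_H)|_F=|D_{H_Y}(\gm)|_F\,|\det(\gm-1)|^{d_0}.
\]
Let $\theta$ be the action of the semisimple part of $x_G$ on $\mf g=\End(W')$, so that $\theta^2=\Ad(\beta_s)^{-1}$. On $\End(W_0')$ it is an involution and contributes a power of $|2|$. It exchanges the two off-diagonal blocks, which therefore contribute $|\det(\gm-1)|^{k_0}$.

We claim that $\End(W'_Y)$ contributes $|D_{H_Y}(\gm)|_F|\det(\gm-1)|^{-\kappa}$, up to a power of $|2|$. This will prove the lemma. Extend scalars from $F$ to $\bar F$. In the unitary case $\theta$ exchanges two copies of $\mf{gl}_l$, and the claim follows.

In the other cases, index the matrix units $e_{\lambda,\mu}$ by the eigenvalues of $\gm$. Then $\theta$ sends $e_{\lambda,\mu}$ to a multiple of $e_{\mu^{-1},\lambda^{-1}}$. The pairs with $\mu\neq\lambda^{\pm1}$ give the factors $1-\lambda/\mu$ that also occur in $D_{H_Y}$. The diagonal gives a power of $2$. The remaining vectors $e_{\lambda,\lambda^{-1}}$ are eigenvectors, and give the factors $1-\epsilon\lambda$ for $\lambda\ne\lambda^{-1}$. In $D_{H_Y}$ the corresponding factor is $1-\lambda^2$ in the symplectic case, and is absent in the orthogonal case. This proves the claim.
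\end{proof}

\section{Bounds for orbital integrals}\label{bounds}

From now on $F$ is a finite extension of $\mathbb Q_p$. There are then only finitely many triples $(Y,n_0,T)$, and all orbital integrals of compactly supported functions converge \cite{Rao}.

We need bounds along families of singular, and sometimes nonsemisimple, elements. For regular elements the next lemma is due to Harish-Chandra \cite{HC}, and for semisimple elements of a connected group it is due to Kottwitz \cite{Ko}. The proof is a variant of their homogeneity argument.

\begin{lemma}\label{bounded}
Let $\mathbf K^+$ be an algebraic group over $F$ with reductive identity component $\mathbf K$. Let $y\in K^+$, let $\mathbf T\subseteq\mathbf K$ be a torus commuting with $y$, and let $K_1$ be the centralizer of $\mathbf T$ and $y$ in $K$. Call $t\in T$ generic if $\mathbf T$ acts trivially on $\mf k_{(ty)_s}$. For $f\in C_c^\infty(K^+)$, the function
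\[
|D_K(ty)|_F^{1/2}\int_{K/K_1}f(g\,ty\,g^{-1})\,dg
\]
is bounded on the generic elements near $1$.
\end{lemma}
\begin{proof}
We use Harish-Chandra descent in the following form \cite[Lemma 2.1]{A88}. A semisimple $\sigma\in K^+$ has an invariant neighborhood $\mathcal U$ in $\sigma K_\sigma$ such that the $g$ for which $g\mathcal Ug^{-1}$ meets a given compact set form a relatively compact subset of $K/K_\sigma$. Consequently the normalized orbital integrals of $f$ on $\mathcal U$ are those of a test function on $K_\sigma$. The same holds in Lie algebras \cite{HC}.

Descent at $y_s$ and the exponential map reduce the lemma to the following assertion. Let $\mf t\subseteq\mf k$ be a subspace of commuting semisimple elements, let $e$ be a nilpotent element commuting with $\mf t$, and let $K_1$ be their common centralizer. For $\phi\in C_c^\infty(\mf k)$, and for $A\in\mf t$ with the same centralizer as $\mf t$, put
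\[
I_\phi(A)=|{\det}_F(\operatorname{ad}A;\mf k/\mf k_A)|_F^{1/2}\int_{K/K_1}\phi(\Ad(g)(A+e))\,dg .
\]
Then $I_\phi$ is bounded near each point of $\mf t$.

We argue by induction on $\dim\mathbf K$. After splitting off the center we may assume that $\mf k$ is semisimple. Descent and induction then give the assertion near every nonzero point of $\mf t$.

Let $\varpi_F$ be a uniformizer of $F$, let $q_F=|\varpi_F|_F^{-1}$, and put $(\tau\phi)(B)=\phi(\varpi_F^2B)$. The integral over a nilpotent orbit $\mathcal O$ satisfies $\mu_{\mathcal O}(\tau\phi)=q_F^{\dim\mathcal O}\mu_{\mathcal O}(\phi)$. Apply this to the orbit of $e$ under the centralizer of $\mf t$, and use the homogeneity of the discriminant. With $b=\dim\mathbf K/\mathbf K_1$, we obtain
\[
I_{\tau\phi}(A)=q_F^{\,b}\,I_\phi(\varpi_F^2A).
\]

Let $\mathcal S\subseteq\mf k$ be the closed set of elements whose orbit has dimension at most $b$. It contains every $A+e$. The function $\phi'=\prod_{i=0}^b(\tau-q_F^i)\phi$ has integral zero over each of the finitely many nilpotent orbits in $\mathcal S$. These integrals span the invariant distributions on the union of those orbits. So on this union $\phi'$ agrees with a finite sum of functions $\phi_i-\phi_i\circ\Ad(g_i)$, where $\phi_i\in C_c^\infty(\mf k)$.

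Subtracting this sum does not change $I_{\phi'}$. After the subtraction, the support meets $\mathcal S$ in a compact set without nilpotent elements. The invariant polynomials separate that set from the orbit of $A+e$ when $A$ is small. Thus $I_{\phi'}$ vanishes near $0$.

It follows that, for small $A$, the sequence $I_\phi(\varpi_F^{2j}A)$, $j\ge0$, satisfies a linear recurrence with the distinct roots $q_F^{i-b}\in(0,1]$, $0\le i\le b$. It is therefore bounded by a fixed multiple of the largest of its first $b+1$ terms. These terms are uniformly bounded when $A$ runs over a compact annulus about $0$, and the assertion follows.
\end{proof}

Fix $(Y,n_0,T)$. Let $\cA\subseteq\End(Y)$ be the \'etale algebra $E[\gm]$, which is the same for all $\gm\in T_\reg$. It is stable under $*$, and $Z_T=\{z\in\cA:zz^*=1\}$.

For $f_G\in C_c^\infty(\tG)$ and $f_H\in C_c^\infty(H)$, let $O^G_\gm(f_G)$ and $O^H_\gm(f_H)$ be the orbital integrals at $x_G$ and $x_H$. By Lemma \ref{stab} the centralizers do not depend on $\gm$. The centralizer in $L'$ receives the measure $dz$ of $M_T$. The centralizer in $L$ receives a fixed Haar measure, of total mass one if $T$ is compact.

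\begin{cor}\label{bound2}
The function $J(\gm)\,O^G_\gm(|f_G|)\,O^H_\gm(|f_H|)$ is bounded on $T_\reg$ and vanishes outside a compact subset of $T'$.
\end{cor}
\begin{proof}
The eigenvalues are bounded on the support of $f_H$, which gives the second statement. By Lemma \ref{disc} it suffices to bound each normalized orbital integral for $\gm$ in a compact set. For $H$, Lemma \ref{bounded} applies directly to the elements $t\gm_1\oplus\gm_0$, with $\gm_1\in T'$ fixed and $t$ near $1$. Passing from $H^\circ$ to $H$ only replaces one orbital integral by a finite sum.

For $G$, we may multiply $\eta_Y=(\gm-1)^{-1}\in\cA^\times$ by a norm $cc^*$, with $c\in\cA^\times$, without changing the centralizer or the orbital integral. The norms have finite index in the kernel of the open homomorphism $c\mapsto c^*/c$ from $\cA^\times$ to $Z_T$. Since $\eta_Y^*/\eta_Y=-\gm$, the element $\eta_Y$ stays in a compact subset of $\cA^\times$ modulo norms.

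The map $(t,c)\mapsto tcc^*$ from $T\times\cA^\times$ to $\cA^\times$ is submersive. So it is enough to consider finitely many families $tc_1\oplus\eta_0$, with $c_1\in\cA^\times$ fixed and $t$ near $1$. Lemma \ref{bounded} applies to these in $G\sqcup\tG$.

In both cases the members with $\gm\in T_\reg$ are generic, since the centralizer of the semisimple part respects the splitting and acts on $Y$ through $\cA$.
\end{proof}

In particular \eqref{GS} converges absolutely for compactly supported $f_G$ and $f_H$.

\section{Truncated integrals}\label{trunc}

Assume from now on that $X$ is not an orthogonal hyperbolic plane. A function $f$ in $C_c^\infty(\tG)$ or $C_c^\infty(H)$ is a \emph{cusp form} if all its two-sided translates have integral zero over the unipotent radical of every proper parabolic subgroup of $G$, respectively $H^\circ$. Let $\varpi$ be a uniformizer of $E$.

\begin{prop}\label{limit}
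Let $f_G$ and $f_H$ be cusp forms, and let $\psi\in C_c^\infty(\Hom(X,W'))$. Then
\[
\lim_{j\to\infty}\int_{N'}f_G(\eta)\,f_H(\Norm(n))\,\psi(\varpi^ja(n))\,d_Mn=\psi(0)\,\GS(f_G,f_H).
\]
\end{prop}

For each $j$ the integrand has compact support in $N'$, since $\xi=\eta\,a(n)$. So Theorem \ref{A} applies, and we may study one triple $(Y,n_0,T)$ at a time.

\subsection{Conventions}
Only $\gm$ in a fixed compact subset of $T'$ contribute. Let $p_\gm$ be the characteristic polynomial of $\gm$ on $Y$, and put
\[
\Lambda=\Lambda(\gm)=\max\big(2,\ |p_\gm(1)\operatorname{disc}(p_\gm)|^{-1}\big).
\]
A small positive power of $\Lambda$ is locally integrable on $T'$ \cite{Ig}, and hence so is every power of $\log\Lambda$. We write $A\lesssim B$ if $A\le\Lambda^cB$, where $c$ does not depend on $\gm$, on $j$, or on the group elements involved. We write $A\approx B$ if $A\lesssim B\lesssim A$.

We treat the two factors of $M$ together, and in this section we let $G$ act on $W'$. For $G$, put $U=W'$, $B=\Phi(\cdot,\eta\,\cdot)$ and $\delta=\beta$. For $H$, put $U=X$, $B=\Phi$ and $\delta=x_H$. In both cases $U=Y\oplus U_0$, with $\delta|_Y=\gm$ and $(\delta-1)^2U_0=0$. Let $P_Y$ be the projection onto $Y$. The pair $(g,h)\in M$ sends $a=a(n(\gm))$ to $gah^{-1}$, and $a|_Y=\gm-1$. For the small factor we have $\dim U_0\le1$.

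Write $\cA=\prod E_i$ as a product of fields, and correspondingly $Y=\bigoplus Y_i$. Each $Y_i$ is a line over $E_i$. The involution $*$ induces a permutation $i\mapsto i'$, and $B$ pairs $Y_{i'}$ with $Y_i$. Let $S\subseteq T$ be the group of $t=(t_i)$ with $t_i\in\varpi_F^{\mathbb Z}$ and $t_{i'}=t_i^{-1}$. It is cocompact in $Z_T$.

We use maximum norms for bases adapted to $U=\bigoplus Y_i\oplus U_0$, and put $\Ht(g)=\max(\|g\|,\|g^{-1}\|)$. Finally, let
\[
\Sigma_G=\{g\in G:f_G(g\cdot x_G)\ne0\},\qquad\Sigma_H=\{h\in H:f_H(h\cdot x_H)\ne0\}.
\]
These sets are stable under right multiplication by $S$.

\subsection{The supports}

\begin{lemma}\label{support}
Let $g$ belong to $\Sigma_G$ or $\Sigma_H$.
\begin{enumerate}
\item[(i)] We have $\|gcg^{-1}\|\lesssim1$ for every integral $c\in\cA$, extended by zero on $U_0$.
\item[(ii)] We have $g=yt$ with $t\in S$, $\|yP_Y\|\lesssim1$ and $\|P_Yy^{-1}\|\lesssim1$. For the small factor, $\Ht(y)\lesssim1$.
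\item[(iii)] If $g=yt\in\Sigma_G$ and $h=y't'\in\Sigma_H$ are written as in (ii), then
\[
\max(1,\|gah^{-1}\|)\approx\Ht(t/t').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lagrange interpolation, $c=(\delta-1)^2Q(\delta)$ for a polynomial $Q$ of degree less than $l$ whose coefficients are $\lesssim1$. The operator $g\delta g^{-1}$ is bounded, because $f_G$ and $f_H$ have compact support.

(ii) Apply (i) to the idempotents and the units of the ring of integers of $\cA$. We find numbers $\rho_i>0$ such that, for $v=\sum v_i+v_0$,
\[
\|gv\|\approx\max\big(\max_i\rho_i\|v_i\|,\ \|gv_0\|\big).
\]
The form $B(g^{-1}\cdot,g^{-1}\cdot)$ lies in a compact set of nondegenerate forms. Hence
\[
\|gv\|\approx\sup_{u\ne0}|B(u,v)|/\|gu\| .
\]
The matrix of $B$ and its inverse are $\lesssim1$, so taking $v\in Y_i$ gives $\rho_i\rho_{i'}\approx1$. We may therefore choose $t\in S$ with $|t_i|\approx\rho_i$ for all $i$. Then $y=gt^{-1}$ satisfies $\|yv\|\approx\max(\|P_Yv\|,\|yv_0\|)$, which gives the first assertion. If $U_0$ is a line, the same duality applied to $v\in U_0$ gives $\|yv_0\|\approx\|v_0\|$.

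(iii) We have
\[
g\,aP_Y\,h^{-1}=y\,(t/t')(\gm-1)P_Y\,y'^{-1},\qquad (t/t')(\gm-1)P_Y=P_Yy^{-1}(gah^{-1})y'P_Y .
\]
By (ii), it remains to show that $\alpha=ga(1-P_Y)h^{-1}$ has norm $\lesssim1$. It vanishes except in cases (c) and (d), where it has rank one.

In those cases put $\alpha'=h\xi^*(1-P_Y)g^{-1}$. Then $\alpha=(g\cdot x_G)^{-1}\alpha'^*$, so $\|\alpha\|\approx\|\alpha'\|$. In case (c), $W_0'$ is a line, and therefore
\[
\|\alpha\|\,\|\alpha'\|=\|\alpha'\alpha\|\;\|g(1-P_Y)g^{-1}\|,\qquad\alpha'\alpha=h(x_H-1)(1-P_Y)h^{-1}.
\]
Both factors are $\lesssim1$ by (i). In case (d), $X_0$ is a line, and the same argument applies with $\alpha\alpha'=g(\beta-1)(1-P_Y)g^{-1}$.
\end{proof}

\subsection{Two uses of cuspidality}
Let $\nu$ be a nontrivial $F$-cocharacter of $T$. In either factor of $M$ it defines a proper parabolic subgroup; for $H$ this uses our hypothesis on $X$. Let $R$ be its unipotent radical and $\bar R$ the opposite one. Let $f$ stand for $f_G$ or $f_H$, and $x$ for $x_G$ or $x_H$.

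The centralizer of $x_s$ commutes with $\nu$. So if $z$ centralizes $\nu$ and $x'=z\cdot x$, then $1-\Ad x'$ is invertible on $\mf r$. Consequently $r\mapsto rx'r^{-1}x'^{-1}$ is a bijection of $R$ with constant Jacobian. Cuspidality now gives
\begin{equation}\label{cusp}
\int_Rf(grz\cdot x)\,dr=0\qquad\text{for all }g.
\end{equation}
The centralizer of $x$ is contained in the Levi subgroup defined by $\nu$. Writing the orbital integral as an iterated integral with inner integral \eqref{cusp}, we obtain the Selberg principle:
\begin{equation}\label{selberg}
O^G_\gm(f_G)=O^H_\gm(f_H)=0\quad\text{if $T$ is not compact.}
\end{equation}

The next lemma adapts the proof of \cite[Theorem 20]{HC}. It concerns the small factor $L$. Fix $c_1>0$, and put
\[
K=\{u\in L:\|u-1\|\le\Lambda^{-c_1}\},\qquad\phi(g)=\int_Kf_L(gu\cdot x_L)\,du,
\]
where $du$ is the Haar measure of mass one on the compact open subgroup $K$.

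\begin{lemma}\label{HC}
If $\phi(g)\ne0$, then $\Ht(g)\lesssim1$.
\end{lemma}
\begin{proof}
After moving $g$ within $gK$, we may assume that $g=yt\in\Sigma_L$ as in Lemma \ref{support}. Suppose that $\Ht(t)\ge\Lambda^c$ with $c$ large. We show that $\phi(g)=0$.

Among the numbers $1$ and $|t_i|$ there are consecutive values $1\le\tau_1<\tau_2$ with $\tau_2/\tau_1\ge\Ht(t)^{1/l}$. Let $U^+$ be the sum of the $Y_i$ with $|t_i|\ge\tau_2$, and $U^-$ the sum of the corresponding $Y_{i'}$. Let $U^\circ$ be the sum of the other $Y_i$ and $U_0$. Let $\nu$ have weights $1,0,-1$ on $U^+,U^\circ,U^-$, and let $L_\nu$ be its centralizer. For $r\in R$ and $\bar r\in\bar R$ we then have
\begin{equation}\label{contract}
\|t^{-1}rt-1\|\le\Ht(t)^{-1/l}\|r-1\|,\qquad\|t\bar rt^{-1}-1\|\le\Ht(t)^{-1/l}\|\bar r-1\|.
\end{equation}

There is an Iwahori factorization $K=(K\cap\bar R)(K\cap R)(K\cap L_\nu)$, under which $du$ is a product measure. This is standard for general linear groups, and it follows for $H$ from the uniqueness of the factors. For $u=\bar rrz$ we have
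\[
gu=(yt\bar rt^{-1}y^{-1})\cdot y\cdot(trt^{-1})\cdot tz .
\]
By \eqref{contract} and $\Ht(y)\lesssim1$, the first factor is so close to $1$ that conjugation by it fixes $f_L$. It therefore suffices to prove, for each $z\in K\cap L_\nu$, that
\begin{equation}\label{partial}
\int_{t(K\cap R)t^{-1}}f_L(y\,r\,tz\cdot x_L)\,dr=0.
\end{equation}

Suppose that $r\in R$ and $yrtz\in\Sigma_L$. Let $e^+,e^\circ,e^-$ be the projections onto $U^+,U^\circ,U^-$. They commute with $tz$, so Lemma \ref{support}(i) gives $\|re^\bullet r^{-1}\|\lesssim1$ for each of them. Since $r$ is block unipotent, $r=\sum_\bullet(re^\bullet r^{-1})e^\bullet$. Hence $\|r\|\lesssim1$, and by \eqref{contract} we have $t^{-1}rt\in K$ if $c$ is large. The integral in \eqref{partial} may thus be taken over all of $R$, and it vanishes by \eqref{cusp}.
\end{proof}

\subsection{Proof of Proposition \ref{limit}}
Let $F_j(\gm)$ be the integral of the integrand over the orbit of $n(\gm)$. Write $m\cdot a$ for the action of $M$ on $\Hom(X,W')$, and $C'$ for the centralizer of $x_{L'}$ in $L'$. By Lemma \ref{stab},
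\[
F_j(\gm)=\int_{L'/C'}f_{L'}(g'\cdot x_{L'})\,\theta_j(g')\,dg',
\]
where
\[
\theta_j(g')=\int_Lf_L(g\cdot x_L)\,\psi(\varpi^j\,gg'\cdot a)\,dg .
\]
We may assume that $\Sigma_L$ is nonempty and that $g'\in\Sigma_{L'}$. Since $S\subseteq C'$, we may also assume that the $S$-component of $g'$ in Lemma \ref{support}(ii) is trivial. Put $a'=g'\cdot a$. Lemma \ref{support} gives
\begin{equation}\label{size}
\Ht(g)\approx\max(1,\|g\cdot a'\|)\qquad(g\in\Sigma_L).
\end{equation}
Applying this to an element of $\Sigma_L$ with $\Ht(g)\lesssim1$, we get $\|a'\|\lesssim1$.

As $\psi$ is locally constant with compact support, there is $\varepsilon>0$ such that $\psi(v+v')=\psi(v)$ whenever $\|v'\|\le\varepsilon\max(1,\|v\|)$. For $g\in\Sigma_L$, $u\in K$ and $j\ge0$, the estimate \eqref{size} gives
\[
\|\varpi^j(gu\cdot a'-g\cdot a')\|\le|\varpi|^j\Ht(g)\,\|u-1\|\,\|a'\|\lesssim\|u-1\|\max(1,\|\varpi^jg\cdot a'\|).
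\]
The implied exponent does not depend on $c_1$. So if $c_1$ is large enough, independently of $\gm$, $g'$ and $j$, then $g\mapsto\psi(\varpi^jg\cdot a')$ is constant on every coset $gK$ that meets $\Sigma_L$. It follows that
\begin{equation}\label{theta}
\theta_j(g')=\int_L\phi(g)\,\psi(\varpi^jg\cdot a')\,dg\qquad(j\ge0).
\end{equation}
By Lemma \ref{HC}, $\phi$ is supported in a set $\Ht(g)\le\Lambda^c$. Note also that $\phi$ does not depend on $g'$. We draw two conclusions.

First, for fixed $\gm$ and all large $j$, uniformly in $g'$, the value of $\psi$ in \eqref{theta} is $\psi(0)$. Hence
\[
\lim_{j\to\infty}F_j(\gm)=\psi(0)\Big(\int_L\phi(g)\,dg\Big)\,O^{L'}_\gm(f_{L'}).
\]
If $T$ is not compact, this is zero by \eqref{selberg}. If $T$ is compact, then $g\mapsto f_L(g\cdot x_L)$ is integrable on $L$, and $\int_L\phi=O^L_\gm(f_L)$.

Second, for every $j\ge0$,
\[
|\theta_j(g')|\le\|\psi\|_\infty\int_{\Ht(g)\le\Lambda^c}|f_L(g\cdot x_L)|\,dg\le c_2(\log\Lambda)^l\,O^L_\gm(|f_L|)
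\]
with a constant $c_2$. Indeed, the elements of height at most $\Lambda^{2c}$ in the centralizer of $x_L$ have volume $O((\log\Lambda)^l)$. By Corollary \ref{bound2}, $J(\gm)|F_j(\gm)|$ is therefore bounded by a multiple of $(\log\Lambda)^l$, uniformly in $j$. This function is integrable on compact subsets of $T'$. Theorem \ref{A} and dominated convergence complete the proof. \qed

\section{The Goldberg--Shahidi pairing}\label{pairing}

\subsection{Induced representations and the pairing}
Let $\pi=\pi_G\boxtimes\pi_H$ be as in Theorem \ref{B}. Let $\mathcal I(s,\pi)$ be the normalized induction from $P$ of $\pi\otimes|\det(\cdot\,;W)|^s$, and put ${}^w\pi(m)=\pi(w^{-1}mw)$. The operator $A(s):\mathcal I(s,\pi)\to\mathcal I(-s,{}^w\pi)$ is given by
\[
A(s)f(g)=\int_Nf(w^{-1}ng)\,dn .
\]
It converges absolutely when $\operatorname{Re}s$ is large, and it is a rational function of $q^{-s}$ \cite[Th\'eor\`eme IV.1.1]{Wa}. In the orthogonal case one applies this result to $\SO(V)$, using $G^1=P\cdot\SO(V)$.

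For pure tensors $v$ and $\tilde v$, write
\[
\langle\pi(w^{-1}x)v,\tilde v\rangle=f_G(\eta)f_H(h),\qquad x=(\eta,h)\in\tG\times H .
\]
Then $f_H$ is a cusp form. So is $f_G^i$, the restriction of $f_G$ to the set $|\det\eta|=q^i$. Since $\pi_G$ is (conjugate) self-dual, $f_G(z\bar z\eta)=f_G(\eta)$ for $z\in E^\times$. In \eqref{GS} we take the orbital integral of $f_G$ modulo the central subgroup $\varpi^{\mathbb Z}$. Equivalently,
\[
\GS(f_G,f_H)=\sum_{i=0}^{2k-1}\GS(f_G^i,f_H).
\]
This converges absolutely by Corollary \ref{bound2}.

In the range treated in \cite{MS}, we are in case (a). By Lemma \ref{disc} and its proof, \eqref{GS} is then the pairing of \cite[\S12.2]{MS} up to normalization. The factor called $j_T$ there is $|D_H(x_H)|_F^{1/2}|D_{H_Y}(\gm)|_F^{-1/2}$. When $Y$ is odd orthogonal, the orbital integral on $H$ in \cite{MS} must be read at the norm, that is, on $-T$.

Define $\mathcal R$ by $\langle\mathcal Rv,\tilde v\rangle=\GS(f_G,f_H)/(2k\log q)$. Since orbital integrals are invariant, $\mathcal R\in\Hom_M(\pi,{}^w\pi)$. By Theorem \ref{A} it has the description
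\[
\mathcal R=\frac1{2k\log q}\int_{N_{\mathrm{ell}}/\varpi^{\mathbb Z}}\pi(w^{-1}x(n))\,d_Mn,
\]
where $N_{\mathrm{ell}}$ is the set of regular elements whose torus is compact. So it does not depend on our choices of representatives.

\subsection{Proof of Theorem \ref{B}}
For $\varphi\in C_c^\infty(\bar N)$, let $f_s\in\mathcal I(s,\pi)$ be supported on $P\bar N$, with $f_s(\bar n)=\varphi(\bar n)v$. This is a holomorphic section. Extend $\varphi(\bar n(a,b))$ to a test function $\varphi(a,b)$ on $\Hom(X,W')\times\Hom(W,W')$. By \eqref{bruhat}, when $\operatorname{Re}s$ is large,
\[
\zeta(s):=\langle A(s)f_s(1),\tilde v\rangle=\int_{N'}|\det\eta|^{-s}f_G(\eta)f_H(\Norm(n))\,\varphi(a(n),\eta^{-1})\,d_Mn .
\]
The central element $\bar\varpi^{-j}\in G$ multiplies $a(n)$ by $\varpi^j$ and $\eta^{-1}$ by $(\varpi\bar\varpi)^j$. Therefore
\[
\zeta(s)=\sum_{i=0}^{2k-1}\sum_{j\in\mathbb Z}q^{-(i+2kj)s}\,\zeta_{i,j},
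\]
where
\[
\zeta_{i,j}=\int_{N'}f_G^i(\eta)f_H(\Norm(n))\,\varphi\big(\varpi^ja(n),(\varpi\bar\varpi)^j\eta^{-1}\big)\,d_Mn .
\]
Here $\eta$ lies in a compact subset of $\tG$. So $\zeta_{i,j}=0$ when $j$ is very negative, and for large $j$ the second argument of $\varphi$ may be replaced by $0$. Proposition \ref{limit} shows that $\zeta_{i,j}$ tends to $\varphi(0,0)\GS(f_G^i,f_H)$. The series therefore represents $\zeta(s)$ for $\operatorname{Re}s>0$, and Abel's theorem gives
\begin{equation}\label{abel}
\lim_{s\to0^+}s\,\langle A(s)f_s(1),\tilde v\rangle=\langle\mathcal Rf_0(1),\tilde v\rangle .
\end{equation}

We finish with the argument of Rallis \cite[Lemma 4.1]{S92}. Let $\mathcal I^\circ\subset\mathcal I(0,\pi)$ be the span of the functions $f_0$. It is stable under $\bar N$, and a partition of unity shows that it generates $\mathcal I(0,\pi)$. Suppose that a $G^1$-map $\mathcal T:\mathcal I(0,\pi)\to\mathcal I(0,{}^w\pi)$ satisfies $\mathcal Tf(1)=0$ for all $f\in\mathcal I^\circ$. For such $f$, the function $\mathcal Tf$ then vanishes on $P\bar N$, which is dense because $X\ne0$. Hence $\mathcal T=0$.

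If $A(s)$ had a pole of order at least two at $0$, then by \eqref{abel} its leading coefficient would be a nonzero map of this kind. So the pole is at most simple. By \eqref{abel} again, the difference between the residue and the map induced by $\mathcal R$ is of this kind, and is therefore zero. \qed

\subsection{Nonvanishing}
Suppose that $G^1$ is quasisplit. Let $\phi_G$ be the Langlands parameter of $\pi_G$. Let $\phi_H$ be the parameter of a constituent of $\pi_H|_{H^\circ}$, composed with the standard representation. Let $r$ be $\wedge^2$ for symplectic and even orthogonal groups, $\operatorname{Sym}^2$ for odd orthogonal groups, and the Asai representation of sign $(-1)^d$ for unitary groups. The next statement relies on the endoscopic classification \cite{A13,Mok}, which was not used above.

\begin{cor}
The pairing $\GS$ is nonzero on the matrix coefficients of $\pi_G$ and $\pi_H$ if and only if $\phi_G$ is a summand of $\phi_H$, or $L(s,r\circ\phi_G)$ has a pole at $0$.
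\end{cor}
\begin{proof}
By \cite[Proposition 2.3.1]{A13} and \cite[Proposition 3.3.1]{Mok}, $A(s)$ is the product of an operator that is holomorphic and invertible at $0$ and the scalar
\[
\frac{L(s,\phi_G\otimes\phi_H^\vee)\,L(2s,r\circ\phi_G)}{L(1+s,\phi_G\otimes\phi_H^\vee)\,L(1+2s,r\circ\phi_G)}.
\]
The denominator is finite and nonzero at $0$. The first factor of the numerator has a pole at $0$ exactly when $\phi_G$ is a summand of $\phi_H$. Now apply Theorem \ref{B}.
\end{proof}

When $\dim\phi_H=k$ and $L(s,r\circ\phi_G)$ is regular at $0$, the pairing is thus nonzero exactly when $\pi_G$ is the transfer of $\pi_H$. For even orthogonal groups this is the theorem of Li \cite{Li}. For $\GL_{2n}\times\mathrm O_{2n+1}$ and $\GL_{2n}(E)\times U(n,n)$ it is the statement anticipated in \cite[\S12.3]{MS}. The corollary also covers the case that Li excluded: if $k=d=2n$, $V$ is orthogonal, and $\pi_G$ comes from $\SO_{2n+1}$, then the pairing is nonzero for every supercuspidal $\pi_H$. For $n=1$ this was shown in \cite{SS}.

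\subsection{Examples}

\subsubsection{A symplectic example}
Let $G^1=\mathrm{Sp}_4$, with $k=1$ and $d=2$. This is an exceptional case with $l=0$. The elements $n_0$ are indexed by $c\in F^\times/F^{\times2}$, and their norms represent the regular unipotent classes of $\mathrm{SL}_2(F)$. Let $\mu_c$ be the corresponding orbital integrals. If $\pi_G=\chi$ is a quadratic character, the pairing is a multiple of $\sum_c\chi(c)\mu_c(f_H)$.

\subsubsection{A unitary example}
Let $G^1$ be the unramified group $U(2,1)$, with $p$ odd, $k=d=1$, and integral bases. Let $\pi_H$ be trivial, and let $\pi_G=\chi$ be unramified with $\chi(\varpi)=\pm1$. Here $J=1$, and the pairing is a fixed multiple of the average of $\chi(\gm-1)$ over the norm one group of $E$. This average is $1$ for trivial $\chi$. For nontrivial $\chi$ it is
\[
\frac{q_F}{q_F+1}+\sum_{j\ge1}(-1)^j\frac{(q_F-1)q_F^{-j}}{q_F+1}=\frac{q_F^2+1}{(q_F+1)^2}.
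\]
On the spherical vector, $A(s)$ acts by the Gindikin--Karpelevich factor
\[
\frac{(1-q_F^{-2}z)(1+q_F^{-1}z)}{1-z^2},\qquad z=\chi(\varpi)q^{-s}.
\]
Its residues at $s=0$ for the two characters are in the same ratio, in agreement with Theorem \ref{B}.

\end{document}
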